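\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\let\emptyset\varnothing
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\st}[2]{\genfrac{\{}{\}}{0pt}{1}{#1}{#2}}

\begin{document}

\title[Minimal generators for Chen--Ruan cohomology in genus 2]{Minimal generators for the Chen--Ruan cohomology of moduli of stable pointed curves of genus $2$}
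\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10 14N35}

\begin{abstract}
For every $n\geq1$ we find a minimal system of generators for the whole Chen--Ruan cohomology ring of $\Mb_{2,n}$, as an algebra over the ordinary cohomology. It consists of an explicit subset of the fundamental classes of the twisted sectors, of explicit classes of degrees $2$ and $4$, and of odd classes attached to elliptic cusp forms. This corrects Pagani's generation theorem for the even part, makes it optimal, and extends it to the odd part.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Chen--Ruan cohomology of a smooth Deligne--Mumford stack \cite{CR,AGV} is the cohomology of its inertia stack, with a shifted grading and a modified product. It is an algebra over the ordinary cohomology. One can therefore ask for its generators over that ring, even when the latter is not fully understood, as happens for moduli of curves. We work over $\mathbb{C}$, with rational coefficients.

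In genus $1$, Pagani \cite{P1} proved that the fundamental classes of the twisted sectors are generators. In genus $3$ there are additive results, due to Pagani and Tommasi \cite{PT}. In genus $2$, the main theorem of \cite{P2} (Theorem 6.15 there) states that the even part of $H^*_{CR}(\Mb_{2,n})$ is generated by the fundamental classes and by certain divisor classes $\mathcal{S}$ on the bielliptic sectors. It is stated conditionally on a claim of Getzler, which Petersen \cite{Pe} has since proved. The odd part is left open in \cite{P2}, with the expectation that further generators are needed.

In this paper we determine a minimal system of generators of the entire algebra $H^*_{CR}(\Mb_{2,n})$, for all $n\geq1$. The result is Theorem \ref{main}. There are four families of generators:
\begin{enumerate}
\item the fundamental classes of an explicit list of twisted sectors;
\item boundary divisors on three sectors of curves with an unmarked elliptic tail;
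\item linear and quadratic expressions in pull-backs of $\psi$-classes, on sectors of curves with a non-separating rational bridge;
\item classes of cusp forms for $\mathrm{SL}_2(\mathbb{Z})$, on sectors of curves with a pointwise fixed component of genus $1$.
\end{enumerate}
The second and third families are non-empty exactly when $n\geq4$, and the fourth exactly when $n\geq10$. For $n=1,\dots,6$ the minimal number of generators is $34$, $88$, $253$, $807$, $2727$, $9755$.

This confirms the expectation of \cite{P2} about odd classes. It also shows that the statement on the even part has to be modified (Corollary \ref{even}). The classes $\mathcal{S}$ are superfluous for $n\geq1$, and the proposed generators do not suffice for $n\geq4$. The reason is that the pull-back maps considered in \cite[Proposition 6.6, Lemma 6.9]{P2} are not all surjective. For example, a divisor of $\Mb_{2,n}$ parametrizing two marked elliptic curves meets the elliptic tail divisor in two components, and only their sum is a pull-back.

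Our tools are deformation theory of nodal curves, as in \cite{P2}, and the description of the cohomology of $\Mb_{1,n}$ in \cite{Be,Pe,CLP2}. In the appendix we borrow the simplicial generators of Chow rings of matroids from \cite{BES,LLPP}. We do not give the relations among our generators. We also leave aside the case $n=0$, where the hyperelliptic involution has age zero and the ring is not connected.

\subsection{Summary of the results}
In \underline{Section \ref{inertia}} we list the twisted sectors (Proposition \ref{list}).

In \underline{Section \ref{age}} we find the sectors whose general automorphism is not a product of two non-trivial automorphisms with additive ages (Proposition \ref{primitive}).

In \underline{Section \ref{product}} we study products of fundamental classes modulo classes of positive degree. Those sectors and exactly three more are needed (Proposition \ref{degreezero}).

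In \underline{Section \ref{algebra}} we find generators for the cohomology of each sector as a module over $H^*(\Mb_{2,n})$ (Proposition \ref{module}). We then decide which of them are Chen--Ruan products, and obtain Theorem \ref{main}.

\underline{Appendix \ref{app}} contains the computation in genus $0$ that produces the third family.

\section{The inertia stack}\label{inertia}

\subsection{Definitions}
Fix $n\geq1$. The inertia stack of $\Mb_{2,n}$ parametrizes pairs $(C,\phi)$, where $C$ is a stable pointed curve and $\phi\in\Aut(C)$. Its components with $\phi\neq1$ are the \emph{twisted sectors}. A twisted sector $X$ is smooth, with a finite map $f:X\to\Mb_{2,n}$. Its tangent space at $(C,\phi)$ is $V^\phi$, where $V$ is the space of first order deformations of $C$.

A node is \emph{balanced} if its stabilizer in $\langle\phi\rangle$ acts trivially on its smoothing line. The balanced nodes are those that can be smoothed within $X$, so the general element of $X$ has none. A component of $C$ is \emph{passive} if $\phi$ is the identity on it, and \emph{active} otherwise. Rational tails are always passive. In a general element, passive components are smooth and pairwise disjoint.

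Removing the rational tails from $C$ leaves its \emph{core}. The marked points of the core and the points where tails were attached are the \emph{used points}. Each used point carries a non-empty subset of $[n]$, its \emph{block}. A \emph{bridge} is a component of the core that is contracted in the unpointed stable model $C^{st}$.

The \emph{weight} of $e^{2\pi ix}$ is the fractional part $\{x\}$. The \emph{rotation number} of an automorphism at a fixed point is the weight of its derivative. An automorphism of a smooth genus $1$ curve with rotation number $x\neq0$ has $\nu(x)$ fixed points, where
\[
\nu(\tfrac12)=4,\qquad \nu(\tfrac13)=\nu(\tfrac23)=3,\qquad \nu(\tfrac14)=\nu(\tfrac34)=2,\qquad \nu(\tfrac16)=\nu(\tfrac56)=1.
\]
For $k\leq\nu(x)$ there is exactly one twisted sector of $\Mb_{1,k}$ with smooth general element and rotation number $x$. Its coarse space is $\mathbb{P}^1$ if $x=\frac12$, and a point otherwise \cite[Section 3]{P1}.

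\subsection{The sectors with smooth core}
We say that these sectors are of kind $\sS$. By \cite[Proposition 2.13 and (2.16)]{P2}, $\phi$ is a generator of one of the following groups $\langle g\rangle$ of order $N$. The sector is determined by the row, by the rotation numbers of $\phi$, and by the rotation number assigned to each block. Here $\zeta=e^{2\pi i/N}$, and the last column is read off from the quadratic differentials $t^j\,dt^2/w^2$.
\begin{equation}\label{table}
\begin{array}{c|l|l|l|l}
N& w^2= & g(t,w) & N\cdot\text{rotation numbers} & N\cdot\text{weights on }H^1(T)\\ \hline
2& f_6(t) & (t,-w) & 1,1,1,1,1,1 & 0,0,0\\
2& f_3(t^2) & (-t,w) & 1,1 & 0,1,0\\
3& t^6+at^3+1 & (\zeta t,w) & 1,1,2,2 & 2,0,1\\
4& t^5+at^3+t & (\zeta^2t,\zeta w) & 1,3 & 2,0,2\\
5& t^5+1 & (\zeta t,w) & 1,1,2 & 2,3,4\\
6& t^6+1 & (\zeta t,w) & 1,1 & 2,3,4\\
8& t^5+t & (\zeta^2t,\zeta w) & 1,3 & 2,4,6\\
10& t^6+t & (\zeta^2t,\zeta w) & 1 & 2,4,6
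\end{array}
\end{equation}
For a given partition of $[n]$ into $k=1,\dots,6$ blocks this gives $24,26,19,7,1,1$ sectors. The group $\Aut(C)$ is cyclic, since it fixes a point of the core. At a general element it equals $\langle\phi\rangle$, with one exception: if $\phi$ has order $5$ and the only used point is the fixed Weierstrass point, then it has order $10$.

\subsection{The sectors with singular core}
The next list is essentially that of \cite[Section 2.4]{P2}. We include a proof, because we need an exact count and because the sectors $\sC_4(\frac12,R)$ do not appear there.

Below, $E$ and $E'$ are smooth curves of genus $1$, and $P$ and $P'$ are the sets of blocks on them when they are active. The non-empty set $J$ consists of the markings on a passive component of the core, and $R$ is a set of one or two blocks on an active bridge.

\begin{proposition}\label{list}
The remaining twisted sectors have the following general elements. In kind $\sC$, we have $C^{st}=E\cup E'$.
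\begin{itemize}
\item $\sC_1(x,P)$: $E$ has rotation number $x$ and meets the passive curve $E'$.
\item $\sC_2(x,P;y,P')$: $E,E'$ have rotation numbers $x,y$ and are joined by a passive bridge.
\item $\sC_3(x,P;y,P')$: $E,E'$ have rotation numbers $x,y$ with $x+y\notin\mathbb{Z}$, they meet, and $P\sqcup P'$ is a partition of $[n]$. We take $P\neq\emptyset$, and we allow $y=0$ if $P'=\emptyset$.
\item $\sC_4(x,R)$: $E,E'$ are unmarked, joined by an active bridge, and exchanged by $\phi$. The rotation number of $\phi^2$ on them is $x$.
\end{itemize}
Here $|P|<\nu(x)$ and $|P'|<\nu(y)$, and the two sides are unordered. In kind $\sN$, we have $C^{st}=E/(p\sim q)$, and $E$ has rotation number $x$.
\begin{itemize}
\item $\sN_1(x,P)$: $p,q$ are fixed and joined by a passive bridge, and $|P|\leq\nu(x)-2$.
\item $\sN_2(x,P;R)$: $p,q$ are exchanged and joined by an active bridge, $x\in\{\frac14,\frac34,\frac16,\frac56\}$, and $|P|\leq\nu(x)$.
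\item $\sN_3(x,P)$: there is no bridge. Either $p,q$ are exchanged, $x\in\{\frac14,\frac34,\frac16,\frac56\}$ and $1\leq|P|\leq\nu(x)$, or they are fixed, $x\in\{\frac13,\frac23\}$ and $|P|=1$.
\end{itemize}
Apart from the stated exception, $x$ and $y$ are non-zero.
\end{proposition}

\begin{proof}
Suppose that $(C,\phi)$ has no balanced node. A bridge contains a used point. So either it is passive, or $\phi$ acts on it as an involution exchanging its nodes. Two adjacent bridges would both be passive, so there is at most one bridge over each node of $C^{st}$.

An element $g$ that exchanges the branches of a node acts on the smoothing line as $g^2$ acts on the tangent line of a branch. Hence a node is balanced whenever the stabilizer of a branch acts trivially on both branches.

Suppose that a component of $C^{st}$ has rational normalization $L$. If $L$ has one separating and two non-separating branches, then the stabilizer of a non-separating one is trivial on $L$ and on the bridge joining the two, if there is one. This gives a balanced node. Otherwise $C^{st}$ is a rational curve with two nodes, or two rational curves meeting in three points. A finite cyclic subgroup of $\Aut(L)$ acts freely outside two points, so the stabilizer of some branch on $L$ is trivial on $L$. It then fixes all branches and is trivial on $C$, and again there is a balanced node.

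So $C^{st}$ is smooth, or $E\cup E'$, or $E/(p\sim q)$. In the last two cases, the conditions in the statement say that the used points are fixed and that no node is balanced. The choices of fixed points on $E$ and $E'$, and of the gluings, are all equivalent under deformations and under automorphisms commuting with $\phi$. So each symbol describes one irreducible family.
\end{proof}

\begin{notation}
We put $\sT_x:=\sC_1(x,\emptyset)$ and $\sT_{x,y}:=\sC_2(x,\emptyset;y,\emptyset)$, and call these the \emph{tail sectors}. The fundamental class of $X$ is $1_X$. For the tail sectors we write $1_x$ and $1_{x,y}$.
\end{notation}

\section{The age grading}\label{age}

The \emph{age} $a(\phi)$ is the sum of the weights of $\phi$ on $V$. A class in $H^d(X)$ has Chen--Ruan degree $d+2a(\phi)$; the word \emph{degree} alone will always refer to $d$. As $n\geq1$, every twisted sector has positive age.

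\begin{definition}
A factorization $\phi=g_1g_2$ in $\Aut(C)$ is \emph{additive} if $g_1,g_2\neq1$ and $a(\phi)=a(g_1)+a(g_2)$. A twisted sector is \emph{primitive} if its general element has no additive factorization.
\end{definition}

If $g_1$ and $g_2$ commute, additivity means that there is no \emph{carry}: on each common eigenline in $V$, their weights have sum less than $1$.

Consider a genus $1$ component whose special points are all fixed, and let $\chi$ be the character of its tangent lines. Its modulus contributes $\chi^2$ to $V$. Each special point after the first contributes $\chi$, and so does each node joining it to a passive component. The only sums with no carry in $\chi$ and $\chi^2$ are
\begin{equation}\label{split}
\tfrac34=\tfrac12+\tfrac14\ \text{ in }\mu_4,\qquad
\tfrac13=\tfrac16+\tfrac16,\quad \tfrac23=\tfrac12+\tfrac16,\quad \tfrac56=\tfrac12+\tfrac13=\tfrac23+\tfrac16\ \text{ in }\mu_6 .
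\end{equation}
The group $\mu_6$ is available only if there is a single special point.

\begin{proposition}\label{primitive}
The primitive sectors are the following.
\begin{itemize}
\item All sectors of kind $\sS$, except those where $\Aut(C)$ has order $4$, $6$, $8$ or $10$ at the general element and the rotation numbers at all used points exceed $\frac12$.
\item $\sT_x$ for $x\in\{\frac12,\frac14,\frac16\}$, and $\sC_1(x,P)$ for $P\neq\emptyset$ and $x\neq\frac34$.
\item $\sC_3(x,P;y,\emptyset)$ for $(x,y)=(\frac14,0),(\frac14,\frac56),(\frac13,0),(\frac13,\frac34),(\frac23,\frac12)$.
\item $\sC_3(x,P;y,P')$ with $P'\neq\emptyset$, for $(x,y)=(\frac12,\frac23),(\frac13,\frac34),(\frac23,\frac23)$.
\item $\sN_1(x,P)$ for $x\neq\frac34$, except when $x=\frac23$ and $|J|=1$, or $x=\frac12$ and $n=1$.
\item $\sN_2(x,P;R)$ and $\sN_3(x,P)$, if $x\in\{\frac16,\frac13\}$, or if $x\in\{\frac14,\frac34\}$ and $P\neq\emptyset$.
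\end{itemize}
\end{proposition}

\begin{proof}
Let $G=\Aut(C)$ at a general element. For each non-primitive sector we exhibit an additive factorization, which will be used again in the next section.

\emph{Kind $\sS$.} We may assume $|G|>2$. By \eqref{table}, $V$ contains $\rho\oplus\rho^{-1}$ for a character $\rho$ whose kernel has order at most $2$. If $\rho(g_1)\neq1\neq\rho(g_2)$, there is a carry in $\rho$ or in $\rho^{-1}$. So one factor must be the involution of $G$. Splitting it off gives no carry at the used points exactly when their rotation numbers exceed $\frac12$. By \eqref{table} there is then no carry on $H^1(T)$ either. The other factor has order at least $3$.

\emph{Kind $\sC$.} Write $(x,y)$ for the automorphism with these rotation numbers on $E$ and $E'$. For $\sC_1$ the assertion is \eqref{split}. For $\sC_2$ the factorization $(x,0)(0,y)$ is additive.

An automorphism that exchanges two lines, and whose square has weight $c$ on them, has age $c+\frac12$ on their sum. It follows that in $\sC_4$ the automorphism $\phi$ is the additive product of $(x,0)$ and of an involution exchanging $E$ and $E'$.

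For $\sC_3$ with $P'\neq\emptyset$, the weights are $x,\{2x\},y,\{2y\},\{x+y\}$. If $x+y<1$, use $(x,0)(0,y)$. If $x+y>1$, then up to order $(x,y)$ is one of the three listed pairs, or $y=\frac34$ and $x\geq\frac12$. In the latter case use $(x,\frac12)(0,\frac14)$. For the listed pairs, an additive factorization would need a factor $(x_1,y_1)$ with $x_1+y_1\geq1$, and \eqref{split} provides none.

For $\sC_3$ with $P'=\emptyset$, the weights are $x,\{2x\},\{2y\}$ and $z=\{x+y\}$. If $x\in\{\frac12,\frac34\}$, we can split off $(\frac12,\frac12)$. Otherwise, by \eqref{split}, one factor has the form $(0,y_2)$, and we need $y_2\leq z$. Let $N'\in\{2,4,6\}$ be the order of the automorphism group of the elliptic curve $E'$. If $z\geq1/N'$, then $y_2=1/N'$ gives an additive factorization. The pairs with $0<z<1/N'$ are the five listed.

\emph{Kind $\sN$.} Let $\chi$ be the character of $G$ on the vector fields of $E$, and $\epsilon$ the sign of its action on $\{p,q\}$. The pair $(\chi,\epsilon)$ is faithful. The non-trivial characters in $V$ are among $\chi^2,\chi,\chi\epsilon,\epsilon$, and the first three always occur. There is never a carry in $\epsilon$. Indeed, a carry requires $\epsilon(g_1)=\epsilon(g_2)=-1$; then the bridge is absent or is passive with a single marking, and it contributes no copy of $\epsilon$.

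Write $[x,x']$ for the element with weights $x$ and $x'$ in $\chi$ and $\chi\epsilon$. When they belong to $G$, the elements $\tau=[\frac12,0]$ and $\sigma=[0,\frac12]$ are a hyperelliptic and a bielliptic involution.

For $\sN_1$ with $|J|\geq2$ the character $\epsilon$ is trivial, and \eqref{split} applies. The other cases are as follows.
\begin{itemize}
\item If $x$ has denominator $3$ or $6$, then $G$ is generated by $[\frac16,\frac23]$. The additive factorizations are $[\frac23,\frac23]=[\frac16,\frac23]\tau$ and $[\frac56,\frac13]=[\frac13,\frac13]\tau$.
\item If $x$ has denominator $4$ and $P\neq\emptyset$, then $G$ is generated by $[\frac14,\frac34]$. Each of its two generators has weight $\frac14$ in a faithful character, so it has no additive factorization.
\item If $x$ has denominator $4$ and $P=\emptyset$, then $G\cong\mu_4\times\mu_2$. The element $u=[\frac14,\frac14]$ has no additive factorization. The other three possibilities for $\phi$ are the additive products of $u$ with $\sigma$, $\tau$ and $[\frac12,\frac12]$.
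\item If $x=\frac12$, then $|G|=2$ unless $P=\emptyset$. In that case $n=1$, and $\phi=\tau\sigma$ is additive.\qedhere
\end{itemize}
\end{proof}

\section{The stringy cup product}\label{product}

\subsection{Definition}
Let $Z$ be a component of the stack of triples $(C,g_1,g_2)$. Let $p_i:Z\to X_i$, for $i=1,2,3$, be the maps to the sectors of $g_1$, $g_2$ and $g_1g_2$. The Chen--Ruan product is
\[
\alpha*\beta=\sum_Z p_{3*}\big(p_1^*\alpha\cdot p_2^*\beta\cdot c_{top}(\mathcal{E}_Z)\big),
\]
where the excess bundle $\mathcal{E}_Z$ satisfies
\begin{equation}\label{rank}
r(Z):=\rk\mathcal{E}_Z+\dim X_3-\dim Z=a(g_1)+a(g_2)-a(g_1g_2);
\end{equation}
see \cite{CR} or \cite[Section 5.1]{P2}. If $g_1$ and $g_2$ commute, $\mathcal{E}_Z$ is the sum of the common eigenbundles of $V$ on which the two weights have sum greater than $1$ \cite[Proposition 1]{CH}. The untwisted sector acts on $H^*(X)$ through $f^*$ and the cup product.

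\subsection{Products of fundamental classes}
Let $\mathcal{F}$ be the span of the fundamental classes of the twisted sectors. For twisted sectors $X_1,X_2$, let $1_{X_1}\circ1_{X_2}$ be the component of $1_{X_1}*1_{X_2}$ in $\mathcal{F}$, and let $\mathcal{D}_0\subset\mathcal{F}$ be the span of all these elements. By \eqref{rank}, the coefficient of $1_X$ in $1_{X_1}\circ1_{X_2}$ is the number of additive factorizations of the general element of $X$ with factors in $X_1$ and $X_2$. Several sectors may occur in one product, so a non-primitive sector need not belong to $\mathcal{D}_0$.

\begin{proposition}\label{degreezero}
The primitive sectors, together with $\sT_{3/4}$, $\sT_{1/3}$ and $\sT_{2/3}$, give a basis of $\mathcal{F}/\mathcal{D}_0$.
\end{proposition}

\begin{proof}
A primitive sector occurs in no element of $\mathcal{D}_0$. Let $X$ be neither primitive nor a tail sector, and let $X_1,X_2$ be the sectors of the factors exhibited in the proof of Proposition \ref{primitive}. We show that $X$ is the only sector in $1_{X_1}\circ1_{X_2}$, so that $1_X\in\mathcal{D}_0$.

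Let $X'$ occur in this product, with general element $(C,g_1g_2)$. The curve $C$ is a specialization of the general curves of $X_1$ and $X_2$. So if one of these is of kind $\sC$ or $\sN$, then $X'$ is of the same kind.

If $X_i$ is of kind $\sS$, all nodes of the core of $C$ are balanced for $g_i$. On a curve of kind $\sC$ this leaves two possibilities. Either $g_i$ is a bielliptic involution exchanging $E$ and $E'$ across a bridge, or there is no bridge and $g_i=(x,-x)$, with quotient of genus $0$. On a curve of kind $\sN$ it means that $\chi^2(g_i)=1$, and that $g_i\in\{\tau,\sigma\}$ if there is a bridge. In particular, if $X_1$ and $X_2$ are of kind $\sS$ and $X'$ is not, then both factors are involutions.

Suppose that $X$ is of kind $\sS$. One factor has order at least $3$, so $X'$ is of kind $\sS$. It is not primitive, so it is determined by its blocks and their rotation numbers. These are the same as for $X$.

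Suppose that $X$ is of kind $\sC$. For $X=\sC_4(x,R)$, the bielliptic factor must exchange $E$ and $E'$, and it determines $R$; the other factor determines $x$. Otherwise we may assume $P\neq\emptyset$. Choose a marking in a block of $P$, and call $E$ the genus $1$ component of $C$ that carries it. The sector of each factor now determines its rotation numbers on $E$ and on $E'$. The two sectors together determine the blocks and their positions. So $X'=X$.

Suppose that $X$ is of kind $\sN$. Then so is $X'$. This needs comment only for the factorization $\tau\sigma$, where kind $\sS$ is excluded because a cyclic group has one involution, and kind $\sC$ by the description above. The factor $\sigma$ is used only in the presence of a bridge. So the sector of each factor determines its symbol $[x,x']$, and the two sectors determine the blocks and their positions. Again $X'=X$.

It remains to consider the tail sectors. Two automorphisms supported on unmarked elliptic tails act on the same tail or on different tails. Hence
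\[
1_x\circ1_y=1_{x+y}+(1+\delta_{xy})1_{x,y},\qquad 1_{1/2}\circ1_{1/6,1/6}=1_{2/3,1/6},
\]
where the term $1_{x+y}$ is present only for the sums in \eqref{split}. Comparing the second product with $1_{2/3}\circ1_{1/6}$ gives $1_{5/6}\in\mathcal{D}_0$. It follows that $1_{x,y}\in\mathcal{D}_0$ whenever $x$ or $y$ lies outside $\{\frac12,\frac14,\frac16\}$.

Nine non-primitive sectors are left: the six $\sT_{x,y}$ with $x,y\in\{\frac12,\frac14,\frac16\}$, and $\sT_{3/4},\sT_{1/3},\sT_{2/3}$. These $\sT_{x,y}$ have age at most $\frac32$, while an automorphism exchanging the two tails has age at least $1$. So the nine sectors occur only in the six products $1_x\circ1_y$ with $x,y\in\{\frac12,\frac14,\frac16\}$. Each of these products eliminates the corresponding $1_{x,y}$, and the other three classes remain independent.
\end{proof}

\section{The Chen--Ruan cohomology as an algebra over the ordinary cohomology}\label{algebra}

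\subsection{Pull-backs to the twisted sectors}
For a twisted sector $X$, let $\fa\subset H^*(X)$ be the ideal generated by $f^*H^{>0}(\Mb_{2,n})$, and put
\[
M(X):=H^{>0}(X)/\fa .
\]
Thus $M(X)=0$ if and only if $f^*$ is surjective. We write $\equiv$ for congruence modulo $\fa$.

We first recall the cohomology of $\Mb_{1,J+*}$, the space with markings $J\sqcup\{*\}$. Let $\lambda$ be the Hodge class. For $I,A\subseteq J$ with $|I|\geq2$ and $A\neq\emptyset$, let $\delta_I$ and $d_A$ be the divisors of curves with a rational tail marked by $I$ and by $A\cup\{*\}$ respectively. These classes form a basis of $H^2$, and \cite{AC}
\begin{equation}\label{psi}
\delta_{irr}=12\lambda,\qquad \psi_i=\lambda+\sum_{I\ni i}\delta_I+\sum_{A\ni i}d_A,\qquad \psi_*=\lambda+\sum_Ad_A .
\end{equation}
The even cohomology is spanned by strata classes \cite{Pe}. It is therefore generated as a ring by divisors and \emph{necklace classes}, the classes of strata whose graph is a cycle of at least two rational vertices (\cite{Be}, see \cite[Proposition 6.8]{P2}).

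For $k$ odd, $W_kH^k(\mathcal{M}_{1,J+*})$ is a sum of $\binom{|J|}{k-1}$ copies of the Hodge structure, of types $(k,0)$ and $(0,k)$, attached to the space $\mathrm{Cusp}_{k+1}$ of cusp forms of weight $k+1$ for $\mathrm{SL}_2(\mathbb{Z})$ \cite[Proposition 2.2]{CLP2}. By semisimplicity, there is a rational subspace $\Omega_J\subset H^{odd}(\Mb_{1,J+*})$ with complexification $\bigoplus_{k>0}(H^{k,0}\oplus H^{0,k})$, and it maps isomorphically onto the sum of these pure parts. If $z_0$ is the period and the $z_i$ are the positions of the markings, the holomorphic forms are $c(z_0)\,dz_0\wedge\theta$, so that for $k>0$
\begin{equation}\label{forms}
H^{k,0}=\mathrm{Cusp}_{k+1}\otimes\textstyle\bigwedge^{k-1}\langle dz_i-dz_j\rangle .
\end{equation}

Let $\gamma:\Mb_{1,J+*}\to\Mb_{2,n}$ attach at $*$ a fixed smooth genus $1$ curve carrying the markings outside $J$. For part (3) below compare \cite{CLP1,CLPW}, where holomorphic forms in genus $2$ and their restrictions to the boundary are studied; we give a direct argument.

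\begin{lemma}\label{genusone}
\begin{enumerate}
\item $H^{odd}(\Mb_{1,J+*})$ is generated by $\Omega_J$ over the even cohomology, and $\lambda\,\Omega_J=0$.
\item The image of $\gamma^*$ contains $\lambda$, the $\delta_I$ and the necklace classes. If $J\neq[n]$, it also contains the $d_A$.
\item $\gamma^*$ vanishes on holomorphic forms of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo $\Omega_J$, an odd class is a sum of push-forwards from the normalized boundary divisors. The normalization of $\delta_{irr}$ has no odd cohomology, which also gives $\lambda\,\Omega_J=0$. Restriction to a rational tail divisor is surjective: use a forgetful map for the genus $1$ factor, and boundary divisors for the other. So a push-forward from such a divisor is a multiple of its class. We conclude by induction on the degree.

(2) The classes $\lambda$ and $\delta_I$ are pull-backs of the classes with the same names. A necklace class is a multiple of the pull-back of the stratum obtained by giving genus $1$, and the markings outside $J$, to the vertex that contains $*$. If $J\neq[n]$, the divisor cutting off a genus $1$ curve marked by $J\setminus A$ pulls back to $d_A$.

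(3) By degenerating the attached curve, we see that $\gamma$ is homotopic to a map that factors through the map $\xi:\Mb_{1,[n]+p+q}\to\Mb_{2,n}$ gluing $p$ to $q$. Let $\eta$ be a holomorphic $k$-form, $k>0$. We show that $\xi^*\eta=0$.

Put $v_i=dz_i-\frac12(dz_p+dz_q)$ and $v=\frac12(dz_p-dz_q)$. Since $\xi^*\eta$ is invariant under the exchange of $p$ and $q$, its expression \eqref{forms} involves only the $v_i$. The divisors $z_i=z_p$ and $z_i=z_q$ parametrize the same genus $2$ curves, namely those with a bridge carrying only $i$. So the substitutions $v_i=v$ and $v_i=-v$ give the same form. Hence $v_i$ does not appear in $\xi^*\eta$, for any $i$. Since $\mathrm{Cusp}_2=0$, we get $\xi^*\eta=0$.
\end{proof}

We have $\sT_x=Y\times\Mb_{1,[n]+*}$, where $Y$ is a sector of $\Mb_{1,1}$. Let $\lambda'$ be the Hodge class of $Y$; it is zero unless $x=\frac12$. Call $A\subseteq[n]$ \emph{proper} if $A$ and its complement $A^c$ are non-empty. On $\sT_{x,y}$ with $x\neq y$, let $D_A$ be the divisor where the bridge breaks in two, with $A$ on the side of the tail with rotation number $x$.

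\begin{proposition}\label{module}
We have $M(X)=0$, except possibly in the following cases.
\begin{enumerate}
\item For $X=\sC_1(x,P)$, we have $M^{odd}(X)\cong\Omega_J$. If $P\neq\emptyset$, then $M^{ev}(X)=0$.
\item $M^{ev}(\sT_x)$ is the quotient of the span of $\lambda'$ and the $d_A$ by the relations
\[
d_A+d_{A^c}\equiv0\quad(A\text{ proper}),\qquad \sum_{A\ni i}d_A\equiv\lambda'\quad(i\in[n]).
\]
\item For $x\neq y$, $M(\sT_{x,y})$ is spanned by the $D_A$, and $D_A+D_{A^c}\equiv0$.
\item For $X=\sN_1(x,P)$, the classes of Proposition \ref{bridge}, on the factor of the bridge, form a basis of $M(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Gluing gives a finite surjection $\widetilde X\to X$, where $\widetilde X$ is a product of moduli spaces for the passive components and for the active part. On coarse spaces it is an isomorphism, except for $\sN_1$ and $\sT_{x,x}$, where it is a quotient by $S_2$. We may compute modulo $\fa$ on $\widetilde X$ and then take invariants.

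If the cohomology of positive degree of a factor lies in $\fa$, we may replace that factor by a point. This applies to the rational tails, whose cohomology is generated by boundary divisors \cite{Ke} pulled back from $\Mb_{2,n}$. After this, we can still use all classes pulled back along the map that keeps one marking of each tail. If what remains is a point or a rational curve, an ample class shows that $M(X)=0$. This settles $\sC_4$, $\sN_2$, $\sN_3$ and all but the first two rows of \eqref{table}.

\emph{The hyperelliptic sectors.} With $k$ used points, admissible covers identify the cohomology with $H^*(\Mb_{0,6})^{S_{6-k}}$. By hard Lefschetz for a pulled back ample class, it is enough to treat $H^2$. The divisors of pairs of elliptic curves pull back to positive multiples of the orbit sums of the boundary divisors of type $3|3$.

Modulo divisors of type $3|3$, Keel's relations read $D_{ij}+D_{lm}=D_{il}+D_{jm}$. So $D_{ij}=e_i+e_j$ for suitable classes $e_i$, and $\psi_i=2e_i+\sum_je_j$. The divisor $\delta_{irr}$ of $\Mb_2$ gives a positive multiple of $\sum_j e_j$. The cotangent line at the $i$-th used point gives $\frac12\psi_i$, since stabilization of the cover contracts only unmarked bridges. These classes span the invariants.

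\emph{The bielliptic sectors.} The quotient by the group generated by $\phi$ and the hyperelliptic involution has five branch points. The first three lie under the Weierstrass points, and the fourth under the fixed points of $\phi$. This identifies the cohomology with $H^*(\Mb_{0,5})^{S_3}$, whose $H^2$ has dimension $3$ (see \cite[Propositions 2.25, 2.27]{P2}).

An ample class of $\Mb_2$ pulls back to a class of positive square. The divisor $\delta_1$ pulls back to a positive multiple of $D_{45}$, which has negative square. Both are invariant under the transposition $(45)$. The cotangent line at a used point gives $\frac12\psi_4$, which is not invariant. So these three classes are independent.

\emph{The sectors $\sC_1,\sC_2,\sC_3$ with $P\neq\emptyset$.} The cotangent line at a used point of $E$ generates the cohomology of the factor of $E$. For $\sC_2$ and $\sC_3$, the Hodge class then does the same for $E'$. Each boundary divisor of the factor of the bridge is a pull-back, because the markings on $E$ distinguish the two sides. For $\sC_1$, Lemma \ref{genusone} shows that $M^{ev}=0$ and that $\Omega_J$ spans $M^{odd}$. By part (3) of the lemma, $\fa$ has no component of type $(k,0)$ or $(0,k)$, so $\Omega_J$ injects into $M^{odd}$. This last argument also applies when $P=\emptyset$.

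\emph{The sectors $\sT_x$.} The group $H^2(\Mb_{2,n})$ is spanned by the Hodge class, the $\psi_i$ and the boundary divisors \cite{AC}. Their pull-backs are, up to multiples,
\[
\lambda+\lambda',\qquad\psi_i,\qquad\delta_I,\qquad d_A+d_{A^c}\ \ (A\text{ proper}),\qquad d_{[n]}-\psi_*-\lambda' .
\]
By \eqref{psi} the last one is a combination of the others, and we get the stated description in degree $2$.

The necklace classes lie in $\fa$, by the argument of Lemma \ref{genusone}(2). So modulo $\fa$ the even ring is generated by $\lambda$ and by the $d_A$ with $A$ proper. We have $\lambda^2=0$. A proper set $A'$ cannot be nested with both $A$ and $A^c$, so $d_Ad_{A'}\equiv-d_{A^c}d_{A'}$ lies in $\fa$.

Now push forward a class $1\otimes\eta$ from $\Mb_{1,A+*}\times\Mb_{1,A^c+*}$ and pull it back to $\sT_x$. The result is a sum of two terms, supported on $d_A$ and on $d_{A^c}$. For $\eta=\lambda$ it is $\lambda d_A+\lambda'd_{A^c}\equiv2\lambda d_A$. Hence $M^{ev}$ vanishes above degree $2$. For $\eta$ odd the second term is zero, and we find that $d_A\Omega_{[n]}\subset\fa$. By Lemma \ref{genusone}(1), $\Omega_{[n]}$ spans $M^{odd}$.

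\emph{The sectors $\sT_{x,y}$.} The natural map $\widetilde X\to\sT_x$ is surjective in even cohomology. So modulo $\fa$ nothing survives above degree $2$. In degree $2$, the ideal contains the sum of the two Hodge classes, the $\delta_I$, and the sums $D_A+D_{A^c}$. If $x=y$, these span the invariants. If $x\neq y$, one of the Hodge classes is zero, and (3) follows.

\emph{The sectors $\sN_1$.} The Hodge class lets us replace the factor of $E$ by a point. What remains is the map $\Mb_{0,J+p+q}\to\Mb_{2,n}$ attaching a fixed genus $1$ curve at $p$ and $q$. Letting the two attaching points collide on that curve, we see that this map is homotopic to $\gamma\circ\beta$, with $\beta$ as in Appendix \ref{app}. Since $\beta^*d_A=0$, Lemma \ref{genusone}(2) shows that $(\gamma\circ\beta)^*$ and $\beta^*$ have the same image. Now apply Proposition \ref{bridge}.
\end{proof}

\subsection{The minimal generators}
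Put $H=H^*(\Mb_{2,n})$, and let $\mathfrak{m}$ be the ideal of classes of positive Chen--Ruan degree. A set of homogeneous classes is a minimal system of generators of the $H$-algebra $H^*_{CR}(\Mb_{2,n})$ if and only if it gives a basis of
\[
\mathfrak{m}/(\mathfrak{m}^2+H^{>0})=(\mathcal{F}\oplus M)/\mathcal{D},\qquad M:=\bigoplus_XM(X).
\]
Here $\mathcal{D}$ is spanned by the images of the products of two twisted classes.

\begin{theorem}\label{main}
Let $n\geq1$. The following classes form a minimal system of generators of $H^*_{CR}(\Mb_{2,n})$ as an algebra over $H^*(\Mb_{2,n})$:
\begin{enumerate}
\item the fundamental classes of the sectors listed in Proposition \ref{primitive}, and those of $\sT_{3/4}$, $\sT_{1/3}$ and $\sT_{2/3}$;
\item on each of $\sT_{1/2}$, $\sT_{1/4}$ and $\sT_{1/6}$, the divisors $d_A$ with $1\in A$ and $2\leq|A|\leq n-2$;
\item on each $\sN_1(x,P)$ with $x\neq\frac34$, the classes of Proposition \ref{bridge};
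\item on each primitive sector $\sC_1(x,P)$, a homogeneous basis of $\Omega_J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal{D}_+\subset M$ be the sum of the $M(X)$ with $X$ not primitive, and of the spans of $\lambda'$ and $d_{[n]}$ in $M(\sT_x)$ for $x\in\{\frac12,\frac14,\frac16\}$. We prove that $\mathcal{D}=\mathcal{D}_0\oplus\mathcal{D}_+$.

\emph{Step 1: $\mathcal{D}_+\subset\mathcal{D}$.} The fiber product of $\sN_1(\frac14,\emptyset)$ and $\sN_1(\frac12,\emptyset)$ over $\Mb_{2,n}$ maps isomorphically to $\sN_1(\frac14,\emptyset)$ and to $\sN_1(\frac34,\emptyset)$, and it has $r=0$. So every class on $\sN_1(\frac34,\emptyset)$ is a product. The same holds for $\sC_1(\frac34,P)$ with $P\neq\emptyset$. The other non-primitive sectors $\sN_1$ have $|J|=1$, and so $M=0$.

For a class $\alpha$ on $\Mb_{1,[n]+*}$, write $\alpha_x$ for the corresponding class on $\sT_x$. Let $x+y$ be a sum in \eqref{split}. For odd $\alpha$ we have $\alpha_x*1_y=\alpha_{x+y}$, because the component where the two factors act on different tails has no odd cohomology. For $A$ proper and arbitrary $x,y$, we have in $\mathcal{F}\oplus M$
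\[
(d_A)_x*1_y=(d_A)_{x+y}+D_A,\qquad 1_x*(d_A)_y=(d_A)_{x+y}+D_{A^c}=(d_A)_{x+y}-D_A .
\]
If the sum $x+y$ is not in \eqref{split}, the first term is to be omitted, since that contribution is absent, untwisted, or of degree at least $4$. If $x=y$, the second term is to be omitted, since $M(\sT_{x,x})=0$. So each term lies in $\mathcal{D}$ separately. By Proposition \ref{module}, $M(X)\subset\mathcal{D}$ for all non-primitive tail sectors.

Finally, there are positive constants $c$, depending on the line, such that
\begin{align*}
1_{1/6}*1_{1/3}-1_{1/6}*1_{1/6,1/6}&=c\,\lambda' &&\text{on }\sT_{1/2},\\
1_{1/2}*1_{1/2,1/2}&=c\,d_{[n]} &&\text{on }\sT_{1/2},\\
1_{1/2}*1_{x,1/2}-1_x*1_{1/2,1/2}&=c\,d_{[n]} &&\text{on }\sT_x,\quad x\in\{\tfrac14,\tfrac16\}.
\end{align*}
Indeed, both products in the first line contain $1_{1/3,1/6}$ with coefficient $1$, and both products in the third line contain $1_{x+1/2,1/2}$ with coefficient $1$. In each line there is just one further component $Z$. It maps onto the indicated divisor, and $\mathcal{E}_Z=0$ by \eqref{rank}.

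\emph{Step 2: the component in $M$ of a product of two twisted classes lies in $\mathcal{D}_+$.} Consider the contribution of a component $Z$ whose target $X=X_3$ is primitive. Then $r(Z)\geq1$. So the contribution has no part of Hodge type $(k,0)$ or $(0,k)$, and it vanishes in $M^{odd}(X)$. Two cases remain.

Let $X=\sT_x$. If $n\leq2$, then $\lambda'$ and $d_{[n]}$ span $M^{ev}(X)$, so assume $n\geq3$. A contribution of degree $2$ requires $r(Z)=1$ and two fundamental classes. If $Z$ dominates $X$, then $x\neq\frac12$, and $\mathcal{E}_Z$ is the line of the modulus of $E$ or the smoothing line of the node. Its Chern class is $0$ or $-\psi_*\equiv-d_{[n]}$.

Otherwise $Z$ maps onto a divisor of $X$ along which the automorphism group jumps. Outside $d_{[n]}$ the curve has only one unmarked elliptic tail, so its automorphism group is the product of those of the two sides. For $n+1\geq3$, the only divisor of $\Mb_{1,[n]+*}$ with generic automorphisms is $d_{[n]}$ \cite[Section 3]{P1}. So the image of $Z$ is $d_{[n]}$ or a fiber over $Y$, and the class of a fiber is a multiple of $\lambda'$.

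Let $X=\sN_1(x,P)$; we may assume $|J|\geq4$. Remove from $X$ the divisors $\delta_I$ with $I\subseteq J$ and, if $x=\frac12$, the finitely many fibers where $E$ is singular or has extra automorphisms. On the remaining open set an automorphism cannot reverse the chain of bridges, because it fixes the markings in $J$. So the automorphism group there is the generic one, and every $Z$ meeting this open set dominates $X$. A non-dominant $Z$ therefore contributes a class supported on the removed divisors. On $\widetilde X$ these divisors are smooth, restriction to each of them is surjective, and their classes lie in $\fa$. By purity, the contribution is a sum of push-forwards from them, so it lies in $\fa$.

If $Z$ is dominant, then $x\neq\frac12$ and $\mathcal{E}_Z\neq0$. So $\mathcal{E}_Z$ contains the eigenbundle of $\chi^2$ or that of $\chi$. The first is the line of the modulus of $E$, whose Chern class is zero. The second has the smoothing lines at $p$ and $q$ as a quotient, so its top Chern class is divisible by $\psi_p\psi_q$. This class lies in $\fa$ by Proposition \ref{bridge}.

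\emph{Step 3.} Only products of fundamental classes have a component in $\mathcal{F}$. So Steps 1 and 2 give $\mathcal{D}=\mathcal{D}_0\oplus\mathcal{D}_+$. Propositions \ref{degreezero} and \ref{module} now give families (1), (3) and (4).

For family (2), we need a basis of the span of the $d_A$, with $A$ proper, modulo $d_A+d_{A^c}$ and $\sum_{A\ni i}d_A$. This space is zero for $n\leq2$. For $n\geq3$, after using the first relations, the coefficient of $d_{\{j\}}$ in the $i$-th sum is $2\delta_{ij}-1$. This matrix is invertible, so the $n$ sums eliminate exactly the $d_{\{j\}}$.
\end{proof}

Let $\st{n}{k}$ be the number of partitions of $[n]$ into $k$ non-empty parts. For $|J|=m$, the number of classes in Proposition \ref{bridge} and the dimension of $\Omega_J$ are
\begin{align*}
b_m&=2^{m-1}-1-\binom m2+\sum_{g\geq6}\binom mg\Big(2^{g-1}-1-g-\binom g2-\frac{1+(-1)^g}2\Big),\\
o_m&=2\sum_j\binom mj\dim\mathrm{Cusp}_{j+2}.
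\end{align*}

\begin{corollary}
The four families of Theorem \ref{main} have the following cardinalities:
\begin{enumerate}
\item $36\st n1+54\st n2+58\st n3+36\st n4+11\st n5+\st n6-n-\delta_{n1}$;
\item $3\max(0,\,2^{n-1}-n-1)$;
\item $\sum_{m\geq4}\binom nm b_m\big(4\st{n-m}0+3\st{n-m}1+\st{n-m}2\big)$;
\item $\sum_{m\geq10}\binom nm o_m\big(3\st{n-m}0+4\st{n-m}1+3\st{n-m}2+\st{n-m}3\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The last three counts are read off from the theorem. For the first, fix a partition of $[n]$ into $k$ parts, counting $J$ as a part. Proposition \ref{primitive} gives the following numbers of sectors.
\[
\begin{array}{l|cccccc}
k&1&2&3&4&5&6\\ \hline
\sS&16&23&19&7&1&1\\
\sC_1&3&8&9&4&&\\
\sC_3&5&8&12&13&10&\\
\sN_1\text{ with }x\neq\frac34&4&6&3&&&\\
\sN_2&1&7&15&12&&\\
\sN_3&4&2&&&&
\end{array}
\]
We subtract the $n+\delta_{n1}$ exceptional sectors $\sN_1$, and add the three extra tail sectors.
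\end{proof}

\begin{corollary}\label{even}
Let $n\geq1$. Families (1)--(3) form a minimal system of generators of $H^{ev}_{CR}(\Mb_{2,n})$ over $H^{ev}(\Mb_{2,n})$. The classes proposed in \cite[Theorem 6.15]{P2} generate this algebra if and only if $n\leq3$. The even classes generate $H^*_{CR}(\Mb_{2,n})$ over $H^*(\Mb_{2,n})$ if and only if $n\leq9$.
\end{corollary}

\begin{proof}
Whenever we showed that an even class lies in $\fa$ or in $\mathcal{D}$, we used only even classes. So families (1)--(3) generate the even part, and they are minimal by the theorem. The classes $\mathcal{S}$ of \cite{P2} have positive degree and lie on the bielliptic sectors, where $M=0$. The last two statements therefore follow from the counts above.
\end{proof}

\appendix
\section{The cohomology of $[\Mb_{0,J+p+q}/S_2]$ modulo classes from genus $1$}\label{app}

Let $\beta:\Mb_{0,J+p+q}\to\Mb_{1,J+*}$ glue $p$ and $q$ to a three-pointed rational curve carrying $*$. Let $B$ be the quotient of $H^*(\Mb_{0,J+p+q})$ by the ideal generated by $\beta^*H^{>0}$. The group $S_2$ acts on $B$ by exchanging $p$ and $q$. For $F\subseteq J$, let $h_F$ and $\bar h_F$ be the pull-backs of $\psi_p$ and $\psi_q$ from $\Mb_{0,F+p+q}$; they are zero if $|F|\leq1$.

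\begin{proposition}\label{bridge}
The ring $B$ vanishes above degree $4$, and $\psi_p\psi_q=0$ in $B$. The following classes form a basis of its $S_2$-invariants of positive degree:
\begin{enumerate}[(a)]
\item $h_G+\bar h_G$, for $G\subseteq J$ of even cardinality at least $4$;
\item $h_G\big(h_F+(-1)^{|G|}h_{F'}\big)+\bar h_G\big(\bar h_F+(-1)^{|G|}\bar h_{F'}\big)$, one for each $G\subseteq J$ and each unordered decomposition $G=F\sqcup F'$ with $|F|,|F'|\geq3$, omitting any one decomposition for each $G$ of even cardinality at least $6$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be the quotient of $H^*(\Mb_{0,J+p+q})$ by the divisors $\delta_I$, $I\subseteq J$. Let $D_A$ be the divisor separating $A\cup\{p\}$ from the other points. By \cite{Ke}, $K$ is generated by the $D_A$ with $\emptyset\neq A\subsetneq J$. The relations are $D_AD_{A'}=0$ for $A,A'$ not nested, and $\sum_{i\in A\not\ni j}D_A=0$ for $i\neq j$. (The linear relations that involve both $p$ and $q$ span all the others.)

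We pass to simplicial generators, following \cite{BES,LLPP}. Let $\widehat K$ have generators $D_A$ for $\emptyset\neq A\subseteq J$, subject only to the quadratic relations, and put $h_F=\sum_{A\cap F\neq\emptyset}D_A$ in $\widehat K$. The equation $h_{\{i\}}=0$ eliminates $D_J$, and $h_{\{i,j\}}-h_{\{j\}}=\sum_{i\in A\not\ni j}D_A$. Hence
\[
K=\widehat K/(h_F:|F|\leq2).
\]
The usual boundary expression for $\psi$-classes shows that $h_F$ maps to the class already so named, and that
\begin{equation}\label{hbar}
\bar h_F=-\sum_{A\supseteq F}D_A=\sum_{U\subseteq F}(-1)^{|U|}h_U\qquad\text{in }K,\quad F\neq\emptyset .
\end{equation}

\emph{The ideal.} The classes $\lambda$ and $d_A$ pull back to zero under $\beta$. So $B$ is the quotient of $K$ by the pull-backs of the necklace classes. Consider in $\Mb_{1,G+*}$ the necklace with two vertices, marked by $G$ and by $*$. Its pull-back to $\Mb_{1,J+*}$ is the sum of the two-vertex necklaces in which the vertex without $*$ contains $G$. As $G$ varies, these pull-backs span the two-vertex necklace classes. By the self-intersection formula, $\beta^*$ sends them to $h_G\bar h_G$. The case $G=J$ gives $\psi_p\psi_q=0$ in $B$.

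Put $D_\emptyset=-h_J$, so that $h_G=-\sum_{A\cap G=\emptyset}D_A$. Then
\[
h_G\bar h_G=\sum_{U\supseteq G}N_U,\qquad N_U:=\sum_{A\cap U=\emptyset}D_AD_{A\cup U},
\]
and so $N_U=0$ in $B$ for all $U\neq\emptyset$. For $A\subsetneq A'\subsetneq A''$ we have $N_{A''\setminus A}\,D_{A'}=D_AD_{A'}D_{A''}$. Strata classes span the cohomology, so $B$ vanishes in degree $6$, and hence in all higher degrees. Moreover $B^2=K^2$, and $B^4$ is the quotient of $K^4$ by the span of the $h_G\bar h_G$.

\emph{Degree $2$.} By M\"obius inversion, the $h_G$ with $G\neq\emptyset$ are a basis of $\widehat K^2$. So those with $|G|\geq3$ are a basis of $K^2$. By \eqref{hbar} the involution is triangular in this basis, with diagonal entries $(-1)^{|G|}$. This gives (a).

\emph{Degree $4$.} In $\widehat K$ we have $(h_{F\cup U}-h_F)(h_{F\cup U}-h_U)=0$, because no set in the first sum is nested with a set in the second. That is,
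\begin{equation}\label{straight}
h_Fh_U=h_G(h_F+h_U-h_G),\qquad G=F\cup U .
\end{equation}
So the products $h_Gh_F$ with $\emptyset\neq F\subseteq G$ span $\widehat K^4$. They are a basis, since there are as many of them as non-zero quadratic monomials in the $D_A$. By \eqref{straight}, the relations defining $K^4$ are $h_Gh_F=0$ for $|F|\leq2$, and $h_Gh_F=h_G^2$ for $|G\setminus F|\leq2$. Therefore $K^4=\bigoplus_{|G|\geq5}K_G$, where $K_G$ has the basis
\[
h_G^2,\qquad h_Gh_F\quad(F\subset G,\ 3\leq|F|\leq|G|-3).
\]

Put $g=|G|$. Expanding with \eqref{hbar} and \eqref{straight} gives, modulo the summands $K_{G'}$ with $G'\subsetneq G$,
\[
\bar h_G\bar h_F=\sum_{\substack{U'\subseteq F\\ U\cup U'=G}}(-1)^{|U|+|U'|}h_G(h_U+h_{U'}-h_G)=(-1)^gh_G(h_{G\setminus F}-h_G).
\]
So the invariants of the graded piece $K_G$ have the following basis, where $G=F\sqcup F'$ runs over the unordered decompositions with $|F|,|F'|\geq3$. For $g$ even it consists of the classes $h_G(h_F+h_{F'}-h_G)$. For $g$ odd it consists of the classes $h_G(h_F-h_{F'})$ and of $h_G^2$. Apart from $h_G^2$, these are half the leading terms of the classes in (b). Finally,
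\[
h_G\bar h_G=\sum_{3\leq|F|\leq g-3}(-1)^{|F|}h_Gh_F+(-1)^g\binom{g-1}2h_G^2
\]
is invariant, lies in $K_G$, and has all its coefficients non-zero. Dividing by it removes $h_G^2$ when $g$ is odd, and any one decomposition when $g$ is even.
\end{proof}

\end{document}
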